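# Rosenbluth's variational formula by $L^k$ minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rosenbluth's quenched large deviation principle and variational formula for random walk in an ergodic random environment, under his original moment condition. We replace the essential supremum in the formula by an $L^k$ norm and minimize. The first-order condition gives a tilted walk with an explicit invariant density and a prescribed velocity, and one change of measure then gives the sharp lower bound. The proof uses neither a minimax theorem nor a subadditive ergodic theorem.

## 1. The theorem

Let $(T_x)_{x\in\mathbb Z^d}$ be an ergodic measure-preserving action on a probability space $(\Omega,\mathcal F,\mathbb P)$. The individual maps $T_x$ need not be ergodic. Write $\|\cdot\|_s$ for the norm of $L^s=L^s(\mathbb P)$. On $\mathbb R^d$, write $|\cdot|$ for the $\ell^1$ norm and $|\cdot|_\infty$ for the maximum norm. Let $U=\{z\in\mathbb Z^d:|z|=1\}$.

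Let $p:\Omega\times U\to[0,1]$ be measurable, with $\sum_z p(\omega,z)=1$. Under the quenched law $P_\omega$, the walk $(X_n)$ starts at $0$ and jumps from $x$ to $x+z$ with probability $p(T_x\omega,z)$. We assume

$$
\ell:=\max_{z\in U}|\log p(\cdot,z)|\in L^r,\qquad\text{where } d<r<\infty\ \text{ or }\ r=d=1. \tag{M}
$$

Let $\mathcal K_s$ be the space of *centered $L^s$ cocycles*. These are the functions $F:\Omega\times U\to\mathbb R$ such that each $F(\cdot,z)$ is in $L^s$ with mean zero, and

$$
\sum_{i=0}^{n-1}F(T_{x_i}\omega,x_{i+1}-x_i)=0\quad\text{a.s.}
$$

for every nearest-neighbor path with $x_n=x_0$. Put $\mathcal K=\bigcup_{s>d}\mathcal K_s$ if $r>d$, and $\mathcal K=\mathcal K_1$ if $r=d=1$. In both cases $\mathcal K$ is a vector space containing $\mathcal K_r$. Define

$$
W_{\lambda,F}(\omega)=\sum_{z\in U}p(\omega,z)\,e^{\lambda\cdot z+F(\omega,z)},
$$

$$
\Lambda(\lambda)=\inf_{F\in\mathcal K}\log\|W_{\lambda,F}\|_\infty,
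\qquad
I(v)=\sup_{\lambda\in\mathbb R^d}\{\lambda\cdot v-\Lambda(\lambda)\}.
$$

**Theorem** (Rosenbluth [13]). *Assume (M). For $\mathbb P$-almost every $\omega$ the following hold.*

*(a) For every $\lambda\in\mathbb R^d$, $\ \Lambda_n(\lambda):=\frac1n\log E_\omega[e^{\lambda\cdot X_n}]\to\Lambda(\lambda)$.*

*(b) For every closed $C\subset\mathbb R^d$ and every open $O\subset\mathbb R^d$,*

$$
\limsup_{n\to\infty}\frac1n\log P_\omega(X_n/n\in C)\le-\inf_C I,
\qquad
\liminf_{n\to\infty}\frac1n\log P_\omega(X_n/n\in O)\ge-\inf_O I .
$$

This comprises Theorems 1 and 2 of [13] and their first-moment version in dimension one. We do not need the assumption in [13] that $\mathcal F$ is countably generated.

## 2. Previous proofs, and what is new

Before [13], the multidimensional large deviation principle had been proved by subadditivity, without the formula. Zerner [16] treated i.i.d. nestling environments, and Varadhan [14] treated uniformly elliptic ergodic ones. See also [3]. I know of two routes to the formula.

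**The minimax route.** Rosenbluth adapted the method of Kosygina, Rezakhanlou and Varadhan [6]. It was extended by Yilmaz [15], Rassoul-Agha and Seppäläinen [9], and these three authors jointly [11].

In this method the lower bound is a supremum over kernels with invariant densities, and the upper bound is an infimum over cocycles. To match them, one restricts to finite $\sigma$-algebras and applies Ky Fan's minimax theorem. One then recovers a cocycle as a weak limit of conditional expectations of gradients. Part (b) needs a further change of measure and the convexity of an entropy functional. Berger, Mukherjee and Okamura [1] developed a version for percolation clusters in which entropic coercivity justifies the minimax exchanges.

**The subadditive route.** Rassoul-Agha, Seppäläinen and Yilmaz [12] gave a short proof of the formula once the limit in (a) is known to exist. The existence of the limit and the large deviation principle come from [10], through Kingman's theorem and path approximation estimates. Both papers assume that, for all $z,z'\in U$,

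$$
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\max_{|x|\le n}\frac1n\sum_{0\le i\le\varepsilon n}|\log p(T_{x+iz'}\omega,z)|=0\quad\text{a.s.}
$$

For $d\ge2$ this does not follow from (M). It fails, for example, if the environment is constant on each line parallel to the first axis, the lines are i.i.d., and $\log p$ is unbounded with all moments finite.

**What is new.** The contribution is a direct proof of the lower bound in (b), from which the existence of the limit in (a) follows. Given a velocity $v$ with $|v|<1$, we minimize

$$
\log\|W_{\lambda,F}\|_k-\lambda\cdot v
$$

jointly in $(\lambda,F)$. At a minimizer, the normalized function $W_{\lambda,F}^k$ is an invariant density for the tilted walk, and that walk has velocity exactly $v$.

The same minimizers therefore serve both sides of the formula. One compactness lemma and one differentiation replace the finite $\sigma$-algebras, the minimax exchanges, the reconstruction of a cocycle and the entropy functional. The subadditive limit and its path approximations are not needed either.

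**Borrowed ideas.** The relaxation is modeled on Evans's exponential approximation in weak KAM theory on the torus [4]; see [5] for a viscous version. It is dual to an entropy penalty, so it is also related to [1].

The supporting steps are known, and we prove them in full:

- The upper bound and the two-sided estimate on $F$ in Lemma 2 follow [13].
- The ergodicity statement in Lemma 4 goes back to Kozlov [7].
- Lemma 1 is due to Boivin and Derriennic [2]. In [13] it takes a chapter and uses the Garsia–Rodemich–Rumsey inequality. Here it follows from the classical dyadic proof of Morrey's inequality.

**Tools.** Beyond basic measure theory, we use only these textbook results.

1. The ergodic theorems of Birkhoff and Wiener [8]. For an ergodic $\mathbb Z^d$-action and $g\in L^s$, $1\le s<\infty$, the averages of $g\circ T_x$ over $\{-n,\dots,n\}^d$ or $\{0,\dots,n-1\}^d$ converge to $\mathbb Eg$ a.s. and in $L^s$. The same holds for the forward averages under one ergodic measure-preserving map.
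2. Lévy's zero–one law.
3. Norm-closed convex sets are weakly closed. Bounded sets in $L^r$, $1<r<\infty$, and uniformly integrable sets in $L^1$ are relatively weakly compact.
4. A finite convex function on $\mathbb R^d$ equals its double Legendre transform.

## 3. Preliminaries

Write $W=W_{\lambda,F}$. Hölder's inequality, applied on $U$ and then on $\Omega$, shows that $(\lambda,F)\mapsto\log\|W\|_k$ is convex for $1\le k\le\infty$.

Keeping one term in the sum that defines $W$ gives

$$
\lambda\cdot z+F(\cdot,z)\le\log W+\ell. \tag{1}
$$

Take expectations, use Jensen's inequality and maximize over $z$:

$$
|\lambda|_\infty\le\log\|W\|_1+\mathbb E\ell. \tag{2}
$$

Together with the choice $F=0$, this gives $|\lambda|_\infty-\mathbb E\ell\le\Lambda(\lambda)\le|\lambda|_\infty$. Thus $\Lambda$ is finite and convex, hence continuous. Moreover,

$$
0\le I(v)\le\mathbb E\ell\ \text{ if }|v|\le1,\qquad I(v)=\infty\ \text{ if }|v|>1. \tag{3}
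$$

For $F\in\mathcal K$, let $f(\omega,x)$ be the sum of $F$ along any nearest-neighbor path from $0$ to $x$. Almost surely, for all $z\in U$ and $x,y\in\mathbb Z^d$,

$$
f(\omega,z)=F(\omega,z),\qquad f(\omega,x+y)=f(\omega,x)+f(T_x\omega,y). \tag{4}
$$

Let $D_n=\{-n,\dots,n\}^d$.

**Lemma 1.** *If $F\in\mathcal K$, then $\max_{x\in D_n}|f(\omega,x)|=o(n)$ almost surely.*

*Proof.* For $d=1$ this is Birkhoff's theorem for $T_1$ and $T_{-1}$. Otherwise $F\in\mathcal K_s$ for some $s>d$. Put $\gamma=1-d/s>0$. For $u:\mathbb Z^d\to\mathbb R$, let $A_Nu(x)$ be the average of $u$ over $x+\{0,\dots,N-1\}^d$.

*Step 1: a deterministic inequality.* We claim that for every $u$ and $n\ge1$,

$$
\max_{x\in D_n}|u(x)-u(0)|\le c_{d,s}\,n^{\gamma}S,
\qquad\text{where } S^s=\sum_{y\in D_{3n}}\sum_{z\in U}|u(y+z)-u(y)|^s. \tag{5}
$$

Choose $m$ with $2^m\le n<2^{m+1}$, and put $u_j=A_{2^j}u$. By Hölder's inequality,

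$$
|u_j(y+z)-u_j(y)|\le2^{-jd/s}S\qquad(0\le j\le m,\ y\in D_{2n},\ z\in U).
$$

Let $x\in D_n$ and $j<m$. The number $u_{j+1}(x)$ is the average of $u_j$ over the points $x+2^j\eta$, $\eta\in\{0,1\}^d$. Each of these is within $d2^j$ steps of $x$, and $x$ is within $d2^{m+1}$ steps of $0$. Hence

$$
|u_{j+1}(x)-u_j(x)|\le d\,2^{j\gamma}S,\qquad |u_m(x)-u_m(0)|\le2d\,2^{m\gamma}S.
$$

Since $u_0=u$, telescoping at $x$ and at $0$ gives $|u(x)-u(0)|\le2dS\sum_{j=0}^m2^{j\gamma}$. This proves (5).

*Step 2: averaging.* Fix $N$ and take $u=A_Nf(\omega,\cdot)$. By (4),

$$
u(x)-f(\omega,x)=h(T_x\omega),\qquad u(x+z)-u(x)=F_N(T_x\omega,z).
$$

Here $h(\omega)$ and $F_N(\omega,z)$ are the averages of $f(\omega,y)$ and $F(T_y\omega,z)$, respectively, over $y\in\{0,\dots,N-1\}^d$. Both are in $L^s$.

The pointwise ergodic theorem gives $\sum_{x\in D_n}|h(T_x\omega)|^s=O(n^d)$, so $\max_{x\in D_n}|h(T_x\omega)|=O(n^{d/s})=o(n)$. It also gives $n^{-d}S^s\to6^d\sum_z\|F_N(\cdot,z)\|_s^s$. By (5), almost surely,

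$$
\limsup_{n\to\infty}\frac1n\max_{x\in D_n}|f(\omega,x)|\le 6^{d/s}c_{d,s}\sum_{z\in U}\|F_N(\cdot,z)\|_s.
$$

Since $F$ has mean zero, the right side tends to $0$ as $N\to\infty$, by the ergodic theorem in $L^s$. ∎

## 4. The minimization problem

Throughout this section, fix $v$ with $|v|<1$. The space $\mathcal K_r$ is a closed subspace of $(L^r)^U$. For $k=1,2,\dots$ define $J_k:\mathbb R^d\times\mathcal K_r\to(-\infty,\infty]$ by

$$
J_k(\lambda,F)=\log\|W_{\lambda,F}\|_k-\lambda\cdot v.
$$

Note that $J_1\le J_2\le\cdots$ and $J_k(0,0)=0$.

**Lemma 2.** *Each $J_k$ attains its minimum $\mu_k\le0$, and $\sup_k\mu_k\ge-I(v)$.*

*Proof.* The function $J_k$ is convex. It is norm lower semicontinuous, by Fatou's lemma along a.s. convergent subsequences. Its sublevel sets are therefore weakly closed.

We show that $\{J_k\le0\}$ is weakly compact. On this set, $\log\|W\|_1\le\lambda\cdot v\le|v|\,|\lambda|_\infty$. With $c=\mathbb E\ell/(1-|v|)$, inequality (2) then gives

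$$
|\lambda|_\infty\le c,\qquad \mathbb EW\le e^c.
$$

By (1), $F(\cdot,z)\le g:=c+\ell+\log^+W$ for every $z$. Since $F(\omega,z)=-F(T_z\omega,-z)$, we obtain

$$
|F(\cdot,z)|\le g+g\circ T_z.
$$

The function $\ell\in L^r$ is fixed, and the bound $\mathbb EW\le e^c$ keeps $\log^+W$ bounded in $L^{2r}$. So the functions $F(\cdot,z)$ are bounded in $L^r$ and uniformly integrable. This proves weak compactness, and it follows that the minimum is attained.

Let $\mu=\sup_k\mu_k\le0$. The sets $\{J_k\le\mu\}$ are nonempty, weakly compact and decreasing in $k$, so they have a common point $(\lambda,F)$. Since $\|W\|_k\uparrow\|W\|_\infty$,

$$
\mu\ge\log\|W_{\lambda,F}\|_\infty-\lambda\cdot v\ge\Lambda(\lambda)-\lambda\cdot v\ge-I(v).\qquad∎
$$

Now fix $k$ and a minimizer $(\lambda,F)$ of $J_k$. With $W=W_{\lambda,F}\in L^k$, define

$$
q(\omega,z)=\frac{p(\omega,z)\,e^{\lambda\cdot z+F(\omega,z)}}{W(\omega)},
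\qquad
\phi=\frac{W^k}{\mathbb E[W^k]}. \tag{6}
$$

Then $q$ is a transition kernel and $\phi$ is a probability density. Both are strictly positive almost surely.

**Lemma 3.** *The density $\phi$ is invariant for $q$, and the mean step is $v$. That is, for all bounded measurable $h$,*

$$
\mathbb E\Big[\phi\sum_zq(\cdot,z)\,h\circ T_z\Big]=\mathbb E[\phi h],
\qquad
\mathbb E\Big[\phi\sum_zq(\cdot,z)\,z\Big]=v. \tag{7}
$$

*Proof.* The gradient $\nabla h(\omega,z)=h(T_z\omega)-h(\omega)$ belongs to $\mathcal K_r$. Let $\theta\in\mathbb R^d$ and $b(\omega,z)=\theta\cdot z+\nabla h(\omega,z)$. For all real $t$,

$$
0\le J_k(\lambda+t\theta,F+t\nabla h)-J_k(\lambda,F)
=\frac1k\log\mathbb E\Big[\phi\Big(\sum_zq(\cdot,z)e^{tb(\cdot,z)}\Big)^k\Big]-t\,\theta\cdot v.
$$

Since $b$ is bounded, we may differentiate under the expectation. The derivative at $t=0$ vanishes, so

$$
\mathbb E\Big[\phi\sum_zq(\cdot,z)\,b(\cdot,z)\Big]=\theta\cdot v.
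$$

Taking $\theta=0$ gives the first identity, and taking $h=0$ gives the second. ∎

**Lemma 4.** *For almost every $\omega$ and every open set $O\ni v$,*

$$
\liminf_{n\to\infty}\frac1n\log P_\omega(X_n/n\in O)\ge\mu_k.
$$

*Proof.* Let $Q_\omega$ be the law of the walk with kernel $q$. Put $\mathbf Q(d\omega,dX)=\phi(\omega)\,\mathbb P(d\omega)\,Q_\omega(dX)$ and $\omega_n=T_{X_n}\omega$. By the first identity in (7) and the Markov property, $\mathbf Q$ is preserved by the shift

$$
\big(\omega,(X_n)_{n\ge0}\big)\mapsto\big(\omega_1,(X_{n+1}-X_1)_{n\ge0}\big).
$$

*Step 1: the shift is ergodic.* Let $B$ be an invariant event, and put $\psi(\omega)=Q_\omega\{X:(\omega,X)\in B\}$. By the Markov property and Lévy's law,

$$
\psi(\omega_n)=\mathbf Q(B\mid\omega,X_1,\dots,X_n)\to1_B\quad\text{in }L^1(\mathbf Q).
$$

By shift invariance, the $L^1(\mathbf Q)$ distance from $\psi(\omega_n)$ to $1_B$ does not depend on $n$, so it is zero. Thus $\psi(\omega_0)=\psi(\omega_1)=1_B$ a.s. As $\phi q>0$, we get $\psi\circ T_z=\psi$ $\mathbb P$-a.s. for every $z\in U$. Hence $\psi$ is a.s. constant and $\mathbf Q(B)\in\{0,1\}$.

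Birkhoff's theorem and (7) now give, $\mathbf Q$-a.s.,

$$
\frac{X_n}n\to v,\qquad\frac1n\sum_{j<n}\frac1{\phi(\omega_j)}\to\mathbb E\Big[\phi\cdot\frac1\phi\Big]=1. \tag{8}
$$

*Step 2: change of measure.* Let $R_n$ be the density of $P_\omega$ with respect to $Q_\omega$ on the first $n$ steps. By (6),

$$
\log R_n=\sum_{j<n}\log W(\omega_j)-\lambda\cdot X_n-f(\omega,X_n).
$$

Also by (6),

$$
\log W=\log\|W\|_k+\frac1k\log\phi\ \ge\ \log\|W\|_k+\frac1k\Big(1-\frac1\phi\Big).
$$

So (8) and Lemma 1 give, $\mathbf Q$-a.s.,

$$
\liminf_{n\to\infty}\frac1n\log R_n\ge\log\|W\|_k-\lambda\cdot v=\mu_k. \tag{9}
$$

Since $\phi>0$, both (8) and (9) hold $Q_\omega$-a.s. for $\mathbb P$-almost every $\omega$. Fix such an $\omega$, an open set $O\ni v$ and $\varepsilon>0$. The events $G_n=\{X_n/n\in O,\ R_n\ge e^{n(\mu_k-\varepsilon)}\}$ satisfy $Q_\omega(G_n)\to1$, and

$$
P_\omega(X_n/n\in O)\ge\int_{G_n}R_n\,dQ_\omega\ge e^{n(\mu_k-\varepsilon)}Q_\omega(G_n).
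$$

As $\varepsilon$ is arbitrary, the lemma follows. ∎

## 5. Proof of the theorem

**Lower bound in (b).** Apply Lemmas 2 and 4 to all $k$ and all rational $v$ with $|v|<1$. Outside one null set, for every open $O$,

$$
\liminf_{n\to\infty}\frac1n\log P_\omega(X_n/n\in O)\ge-\inf\{I(v):v\in O\cap\mathbb Q^d,\ |v|<1\}.
$$

This infimum equals $\inf_OI$. Indeed, by (3), points with $|v|>1$ do not contribute. On $\{|v|<1\}$ the function $I$ is finite and convex, hence continuous. Finally, if $v\in O$ and $|v|=1$, then $tv\in O$ for $t<1$ close to $1$, and $I(tv)\le tI(v)+(1-t)I(0)\to I(v)$ as $t\uparrow1$.

**Upper bound in (a).** Fix $\lambda$ and $F\in\mathcal K$. Almost surely $W(T_x\omega)\le\|W\|_\infty$ for all $x$. Using (4) and conditioning on one step at a time gives

$$
E_\omega\big[e^{\lambda\cdot X_n+f(\omega,X_n)}\big]\le\|W\|_\infty^n.
$$

By Lemma 1, $\limsup_n\Lambda_n(\lambda)\le\log\|W\|_\infty$ almost surely. Apply this to each rational $\lambda$ and to a sequence of cocycles approaching the infimum $\Lambda(\lambda)$. The functions $\Lambda_n$ are $1$-Lipschitz for $|\cdot|_\infty$, and $\Lambda$ is continuous. So, outside one null set,

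$$
\limsup_{n\to\infty}\Lambda_n(\lambda)\le\Lambda(\lambda)\qquad\text{for all }\lambda\in\mathbb R^d. \tag{10}
$$

Fix $\omega$ outside these two null sets. The remaining two bounds follow deterministically.

**Upper bound in (b).** Let $a<\inf_CI$. The open sets $V_\lambda=\{v:\lambda\cdot v-\Lambda(\lambda)>a\}$ cover $C$, so finitely many of them cover the compact set $C\cap\{|v|\le1\}$. By Markov's inequality,

$$
P_\omega(X_n/n\in V_\lambda)\le e^{n(\Lambda_n(\lambda)-\Lambda(\lambda)-a)}.
$$

Since $|X_n|\le n$, a union bound and (10) give $\limsup_n\frac1n\log P_\omega(X_n/n\in C)\le-a$. Now let $a\uparrow\inf_CI$.

**Lower bound in (a).** Given $\lambda$, $v$ and $\varepsilon>0$, let $O=\{w:\lambda\cdot w>\lambda\cdot v-\varepsilon\}$. Then

$$
E_\omega[e^{\lambda\cdot X_n}]\ge e^{n(\lambda\cdot v-\varepsilon)}P_\omega(X_n/n\in O).
$$

The set $O$ is open and contains $v$. Apply the lower bound in (b), let $\varepsilon\downarrow0$ and take the supremum over $v$:

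$$
\liminf_{n\to\infty}\Lambda_n(\lambda)\ge\sup_v\{\lambda\cdot v-I(v)\}=\Lambda(\lambda).
$$

The last equality holds because $\Lambda$ is finite and convex. The theorem is proved. ∎

## 6. The entropy formula

The minimax route also expresses $I$ as an infimum of entropies [13, 15]. We did not need this formula, but the proof recovers it in the open unit ball and supplies a minimizing sequence.

**Corollary.** *For $|v|<1$, $I(v)$ is the infimum of*

$$
H(q,\phi)=\mathbb E\Big[\phi\sum_zq(\cdot,z)\log\frac{q(\cdot,z)}{p(\cdot,z)}\Big]
$$

*over all strictly positive kernels $q$ and strictly positive probability densities $\phi$ satisfying (7). The pairs (6), for $k=1,2,\dots$, form a minimizing sequence.*

*Proof.* Step 1 of Lemma 4 applies to every such pair, so $X_n/n\to v$ and $\frac1n\log R_n\to-H(q,\phi)$, $\mathbf Q$-a.s. The limit may be $-\infty$. Birkhoff's theorem still applies, by truncation, because $\log^+R_1\le R_1\in L^1(\mathbf Q)$.

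If $H(q,\phi)<\infty$, the change of measure in Lemma 4 gives the lower bound $-H(q,\phi)$ for every ball around $v$. The upper bound in (b) and the continuity of $I$ at $v$ then give $I(v)\le H(q,\phi)$.

For the pair (6), inequality (9) says that $H(q,\phi)\le-\mu_k$. The sequence $\mu_k$ is nondecreasing, and its limit is at least $-I(v)$ by Lemma 2. ∎
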